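# Shortest Runs of Two-Dimensional Vector Addition Systems with States Are Quartic, up to Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Englert, Lazić and Totzke showed at LICS 2016 that two-dimensional vector addition systems with states have reachability witnesses of length polynomial in the number $n$ of states and the norm $W$ of the input vectors. The degree of the polynomial has remained unknown. We determine it in both parameters: witnesses of length $n^4W^3\log^{O(1)}(nW)$ always exist, and length $\Omega(n^4W^3\log(nW))$ is sometimes necessary.

## 1 Introduction

Chistikov et al. [4] open their study of one-counter systems by remarking that ‘extremal combinatorial questions are ubiquitous in today's theory of computing’. For vector addition systems with states (VASS), the basic such question is how long a shortest run between two configurations can be. With $n$ states and vectors of norm $1$, the following is known:

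- In dimension 1 the answer is $\Theta(n^2)$, by Deléage and Pierre [8], even in the presence of zero tests [4].
- In dimension 2, Blondin et al. [2] gave an exponential bound, and Englert, Lazić and Totzke [11] a polynomial one. The latter combines a bound of degree 15 on counter values in simple linear path schemes with a polynomial flattening, and the resulting exponent is left unspecified (see also [1]).
- In dimension 3, shortest runs can be exponentially long [6].

The two-dimensional bound has since been extended to geometric dimension 2 [3], and there is a second proof of the exponential bound [7]. To our knowledge, the degree has not been determined. We do so here.

Let $\mathrm{len}(n,W)$ be the greatest length of a shortest run in a 2-VASS with at most $n$ states whose action, source and target vectors have infinity norm at most $W$.

**Theorem 1.** *There are constants $c,C>0$ such that, for all $n\ge C$ and $W\ge1$,*
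$$c\,n^4W^3\log(nW)\;\le\;\mathrm{len}(n,W)\;\le\;n^4W^3\log^{C}(nW).$$

Three comments are in order:

- Both exponents are optimal over the whole range of the parameters. The answer is $n^4$ for unit vectors and $W^3$ for a large fixed number of states, up to logarithmic factors.
- A logarithmic factor is unavoidable, in contrast with dimension 1. We do not determine its exact power.
- Our main device is to scale a run towards the origin while preserving its effect modulo a lattice, and then to correct the error with cycles that generate the lattice.

Several ingredients come from earlier work. Shortening modulo a lattice extends the shortening modulo a greatest common divisor in [8, 4]. Lemma 5(b) refines an argument of Rackoff [13], and playing two cycles against each other across a visit to an axis is an idea of [11]. We also use the exchange argument of Eisenbrand and Shmonin [9], and the Steinitz lemma in the manner of Eisenbrand and Weismantel [10].

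Sections 2 and 3 are preparatory. Section 4 treats runs that move mostly in one direction, and Section 5 treats runs that zigzag between the axes. Section 6 combines the two and proves the lower bound.

## 2 Warming Up

**Paths and Runs.** A 2-VASS is a finite directed multigraph whose edges are labelled by vectors in $\mathbb Z^2$. A path with a source point is a *run* if all points that it visits are in $\mathbb N^2$. After adding two states, we may assume that source and target are $0$. Put $N=nW$.

In formulas, a path $p$ stands for its effect $(p_x,p_y)$. The point at time $t$ is $z_t=(x_t,y_t)$, with *abscissa* $x_t$ and *height* $y_t$. The segment of $\rho$ between two times is $\rho[s,t]$. Inequalities and minima of vectors are componentwise. We freely exchange the axes and reverse time; reversal negates all effects.

**Loops and Cycles.** A *loop* of a path is a nonempty closed factor. A *cycle* is a simple closed path, and a *block* is a power of a cycle. Cycles and simple paths stay within distance $N$ of their source.

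Every path can be made simple by deleting disjoint loops. Alternatively, erasing cycles as they close partitions its steps into cycles and a simple path.

**Weights.** A step inside a strongly connected component $C$ has *weight* $1/|C|$, and so does a time spent in $C$. Steps between components have weight $0$. Thus a cycle weighs at most $1$.

A run is *optimal* if it has least weight among the runs with the same end configurations. It repeats no configuration, so the times that it spends in one component and in a set of $A$ points weigh at most $A$. For the upper bound, it suffices to find a run of weight $N^3\log^{O(1)}N$ in every component.

**Orders of Magnitude.** Suppose that the upper bound fails. Then for each $i$ there is an instance in which every optimal run has weight above $N^3\log^iN$ in some component. By the main theorem of [11], shortest runs have length $N^{O(1)}$. Hence so do optimal runs, and $N\to\infty$.

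We work along this sequence of instances and derive a contradiction. For positive quantities:

- $A\lesssim B$, or $A=\tilde O(B)$, means that eventually $A\le B\log^cN$ for some constant $c$;
- $A\approx B$ means $A\lesssim B\lesssim A$;
- $A\ll B$, or $A=o(B)$, means that for every constant $c$, eventually $A\log^cN\le B$.

After passing to a subsequence, either $A\lesssim B$ or $A\gg B$. We make finitely many such case distinctions. The letter $\Lambda$ denotes a quantity $\gg1$ that grows slowly enough to preserve the finitely many relations $\ll$ in use. Constants in $O(\cdot)$ are absolute.

A segment is *light* if its weight is $\lesssim N^3$, and *heavy* if its weight is $\gg N^3$.

**Pieces.** Fix a direction, given by a nonzero integer vector of norm at most $N$. A segment *has $J$ pieces* for that direction if its times split into $J$ intervals, within each of which all loops are parallel to the direction. If $J$ is least possible, greedy splitting yields $J-1$ disjoint non-parallel loops. A segment is *straight* if it has $\lesssim N^2$ pieces for some direction.

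**Zero Sums.** We use four standard facts.

- **(F1)** Any $D$ elements of an abelian group of order $D$ have a nonempty subfamily with sum zero.
- **(F2)** The same holds for $m$ integers from $[1,m]$ together with $m$ integers from $[-m,-1]$.
- **(F3)** A multiset of cycles in one component can be replaced by one that uses only $O(\log N)$ of those cycles and has the same effect, weight and cardinality [9]. Indeed, a larger support has two disjoint subsets that agree in these totals, and we trade one for the other until a cycle disappears.
- **(F4)** Let vectors of norm at most $N$ generate a lattice of index $D$ in $\mathbb Z^2$. If a sum of them, with repetitions, has norm $O(ND)$, then it is a sum of $O(N^2)$ of them.

For (F4), recall the Steinitz lemma [12]: planar vectors of norm at most $A$ and sum zero can be ordered so that all partial sums have norm at most $2A$. Subtracting the mean from each term, we can order a shortest sum so that its partial sums are within $O(N)$ of a line segment of length $O(ND)$. They are distinct, and that region contains $O(N^2)$ lattice points.

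## 3 In the Blocks

We collect six lemmas. The first two concern a single coordinate. Call a loop *$x$-small* if its $x$-effect has absolute value between $1$ and $3N$.

**Lemma 2.** *If $x$ falls by $A$ along a path, then the path has at least $\lfloor A/3N\rfloor$ disjoint $x$-small $x$-negative loops, with total $x$-effect at most $-N\lfloor A/3N\rfloor$.*

*Proof.* Take the first time when $x$ is at least $2N$ below its running maximum, and the factor from that maximum to that time. Its abscissae lie in an interval of length $3N$. Making it simple deletes loops of total $x$-effect at most $-N$. Select the negative ones, and repeat on the rest of the path. ∎

**Lemma 3.** *Suppose that $x\lesssim N$ along a segment of a run, and that every family of disjoint $x$-negative loops has total $x$-effect $\lesssim N$ in absolute value. Then the segment has $\lesssim N^2$ pieces for the vertical direction. The same holds with $x$-positive loops.*

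*Proof.* For each state, $x$ changes between consecutive visits only $\lesssim N$ times. Start a new piece at each visit where it has changed. ∎

A path is *flat* if it is a concatenation of $\lesssim1$ blocks and simple paths. A run from $0$ to $0$ is *tame* if, for some *margin* $M\approx N$, all its segments inside $[M,\infty)^2$ are flat, with a common bound.

**Lemma 4.** *Some optimal run has a factorisation into simple paths alternating with blocks such that, for some $M\approx N$:*

- *every segment inside $[M,\infty)^2$ meets $O(\log N)$ blocks;*
- *every segment with $x\ge M$ meets $O(\log N)$ horizontal blocks.*

*In particular, this run is tame.*

*Proof.* Write optimal runs as $\alpha_0\beta_1^{k_1}\alpha_1\beta_2^{k_2}\cdots$ with cycles $\beta_i$, and minimise $\sum|\alpha_i|+\sum|\beta_i|$. Introducing blocks of exponent $1$ makes every $\alpha_i$ simple. For this scheme, take the lexicographically least vector $k$ that gives an optimal run. All $k_i$ are positive by minimality.

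For a suitable $\ell=O(\log N)$, any $\ell$ cycles have two distinct subsets of equal effect. This gives a nonzero $r$ with entries in $\{-1,0,1\}$ and $\sum r_i\beta_i=0$. Put $M=(\ell+1)N$. If $\ell$ blocks lay in a segment as in the statement, both $k+r$ and $k-r$ would give runs. Both would be optimal, and one would precede $k$. ∎

In the rest of this section, $L$ is a lattice of index $D\lesssim N^2$. A *shortcut* of a path is obtained by repeatedly deleting loops, so that the total deleted effect is in $L$. A shortcut never weighs more than the original.

**Lemma 5.**

*(a) Every path has a shortcut that visits each state at most $D$ times, and so stays within $ND$ of its source.*

*(b) Let $R\ge ND$. Suppose that a path leads from abscissa $x_0$ to abscissa $x_1$ and keeps $x\ge0$. Then it has a shortcut that keeps $0\le x\le\max(x_0,R)+3ND$, ends with $x\ge\min(x_1,R)$, and visits each state $O(R)$ times. This shortcut stays within $O(NR)$ of its source.*

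*Proof.* For (a), delete a loop whenever a state recurs with a point in the same coset.

For (b), take a shortest shortcut that keeps $x\ge0$ and ends with $x\ge\min(x_1,R)$. By (a), it visits each state at most $D$ times after $x$ first reaches $R+ND$.

Consider the portion before that time. It has fewer than $D$ disjoint loops of non-positive $x$-effect, since otherwise (F1) would let us delete some. So its times split into at most $D$ intervals without such loops. Within one interval, $x$ never falls by more than $N$, and the visits to a state have distinct abscissae. Each state is therefore visited at most $\Delta+2N+1$ times there, where $\Delta$ is the net increase of $x$. These increases sum to $O(R)$. ∎

The *$\theta$-copy* of a segment is its curve scaled by the factor $\theta$. We compare it with a shortcut by starting both at the same point.

**Lemma 6.** *Let $\omega$ be a flat segment of a run, from height $y$ to height $y'$, and let $\theta\in[0,1]$.*

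*(a) Some shortcut of $\omega$ follows the $\theta$-copy within $\tilde O(ND)$.*

*(b) For all large enough $B\approx ND$, some shortcut follows the $\theta$-copy within $\tilde O(N^2D)$ and is never more than $B$ below it. If started at height at least $\min(y,\theta y+2B)$, it keeps non-negative heights and ends at height at least $\min(y',\theta y'+B)$.*

*Proof.* For (a), replace each exponent $k$ by the least number that is congruent to $k$ modulo $D$ and at least $\theta k$.

For (b), do the same, but use $\min(k,\theta k+2B)$ in place of $\theta k$ for $y$-positive blocks. After $i$ factors, the height is at least $\min(h,\theta h+2B-3iND)$, where $h$ is the original height.

To see this, note that a simple path, a non-positive block or an unchanged positive block preserves the property of being at least as high as the original. It also loses at most $3ND$ against the $\theta$-copy. A shortened positive block gains at least $2B$ against the copy. In each case the factor is either a prefix of the original executed at least as high, or is executed with room to spare. ∎

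The last lemma scales a whole prefix, which need not be flat. By planarity, only a bounded number of its flat segments are needed.

**Lemma 7.** *Let $\rho$ be tame, $t$ a time and $\theta\in[0,3/4]$. For all large enough $R\approx ND$, some shortcut of $\rho[0,t]$ is a run from $0$ to a point $a$ with*
$$a\ge\min\bigl(z_t,\ \theta z_t+(R,R)\bigr),\qquad \|a-\theta z_t\|\lesssim N^2D .$$

*Proof.* Let $\zeta\approx ND$ bound the margin and the errors in Lemmas 5(a) and 6(a). Let $R$ be at least a large constant times $\zeta$. Let $\Gamma=O(NR)$ bound the displacement in Lemma 5(b) with threshold $8R$.

Interpolate $\rho$ linearly and put $\hat z=\max(z-(8R,8R),0)$. An *arc* is a maximal excursion of $\hat z$ into the open quadrant. Arcs are flat. Rounding times to integers costs $O(\zeta)$, which we absorb.

*Claim. If $\hat z_s$ is on an axis and $\lambda\in[0,1]$, then some shortcut of $\rho[0,s]$ is a run to a point $a$ within $\tilde O(N^2D)$ of $\lambda\hat z_s$, such that*
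$$a\ge\min\bigl(z_s,\ \lambda\hat z_s+(8R-O(\zeta))(1,1)\bigr).$$

Say $\hat z_s=(0,h)$, and put $h'=\lambda h+2\Gamma$. If $h\le h'$, take $\rho[0,s]$ itself. Otherwise let $s_1\le s$ be the first time when $\hat z=(0,h_1)$ with $h_1\ge h'$. There are three cases.

1. No arc ends at $s_1$. Then $h_1=h'$. Keep $\rho[0,s_1]$ and apply Lemma 5(b) to $\rho[s_1,s]$.
2. An arc from a point $(0,h_0)$ ends at $s_1$. Then $h_0<h'$. Keep $\rho$ up to the arc, scale the arc so that it ends at $(0,h')$, and apply Lemma 5(a) to $\rho[s_1,s]$.
3. An arc from $(x_0,0)$ with $x_0>0$ ends at $s_1$. Put $\mu=h'/h_1$, and scale this arc about the origin so that it leads from $(\mu x_0,0)$ to $(0,h')$.

In case 3, try to reach the start of the scaled arc by the same analysis, with the axes exchanged and with factor $\mu$. If this succeeds without entering case 3 again, follow the scaled arc and finish by Lemma 5(a).

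Otherwise an earlier arc leads from $(0,h_2)$ to $(x_2,0)$ with $x_2>\mu x_0$. Here $0<h_2<h'$ by the choice of $s_1$. Its endpoints interlace with those of the scaled arc, so the two curves meet. Keep $\rho$ up to the meeting point on the earlier arc. Jump by Lemma 5(a) to the corresponding time on the later arc, follow the rest of the scaled arc, and finish as before.

All uses of Lemmas 5(a) and 6(a) take place at distance at least $8R-O(\zeta)$ from both axes. This proves the claim.

If $\hat z_t$ is on an axis, apply the claim with $s=t$ and $\lambda=\theta$. Otherwise apply it at the start of the current arc, and follow the $\theta$-copy of that arc up to time $t$. The lower bound on $a$ follows from $(1-\theta)8R\ge2R$. ∎

## 4 The Straights

We show that a tame run with a heavy block is far from optimal, and deduce that straight segments are light. The first step handles two large non-parallel blocks, which may be separated by visits to the $x$-axis.

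**Lemma 8.** *Suppose that a tame run has a factor $p^k\omega_1\omega_0\omega_2q^m$, where $p,q$ are non-parallel cycles, $\omega_1,\omega_2$ are flat, and $\omega_0$ leads from $w_1$ to $w_2$. Let $\theta_1,\theta_2\in(0,1/4]$ and $Q=N^2\|p\|\|q\|$. Assume that:*

- *either $\omega_0$ is empty and $\theta_1=\theta_2$, or $w_1,w_2$ have heights $\lesssim N$ and $\theta_1w_1,\theta_2w_2$ have equal abscissae;*
- *$\theta_1k|p_x|\gg Q$, and $\theta_1x\gg Q$ along $p^k\omega_1$;*
- *$\theta_2m|q_x|\gg Q$, and $\theta_2x\gg Q$ along $\omega_2q^m$.*

*Then deleting loops, including at least $k/2$ copies of $p$ and $m/2$ copies of $q$, gives a run with the same ends.*

*Proof.* Reversing time if necessary, assume $|q_y/q_x|\le|p_y/p_x|$. Let $L$ be generated by $p$ and $q$. Its index $D$ is at most $2|p_yq_x|$. Put $\theta_1'=(1+\varepsilon)\theta_1$, where $|\varepsilon|\ll1$ is chosen below.

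Apply Lemma 7 with factor $\theta_1'$ to the prefix before $p^k$. Apply it backwards, with factor $\theta_2$, to the suffix after $q^m$. Continue backwards: scale $\omega_2q^m$ by $\theta_2$ using Lemma 6(b), shorten $\omega_0$ using Lemma 5(b) for $y$, and scale $\omega_1$ by $\theta_1'$ using Lemma 6(b). If $\omega_0$ is empty and $\varepsilon=0$, scale $\omega_1\omega_2q^m$ as one segment.

The two constructed ends are congruent modulo $L$. So they are joined by $i$ copies of $p$ once we add $j$ copies of $q$, for integers $i,j$ with
$$(i-\theta_1'k)\,p+j\,q=-\varepsilon w+\tilde O(N^2D),\qquad w=\theta_1w_1. \tag{1}$$
By Cramer's rule, the error term contributes $\tilde O(N^2\|q\|)$ to $i$ and $\tilde O(N^2\|p\|)$ to $j$. Its effect on all abscissae is $\tilde O(Q)$, which is negligible.

The added copies raise the part between the blocks by $-jq_y$. If $q_y=0$, take $\varepsilon=0$. Do the same if $\omega_0$ is empty and $\theta_1y\gg N^2\|p\||q_y|$ throughout that part.

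Otherwise we may assume $w_y\lesssim N^2\|p\||q_y|$: if $\omega_0$ is empty, re-split $\omega_1\omega_2$ at its lowest point. Then
$$|p_x|w_y\lesssim N^2\|p\||p_yq_x|\ll|p_y|w_x ,$$
so $|\det(p,w)|\approx|p_y|w_x$. Choose $\varepsilon$ so that $-\varepsilon w=i_0p+j_0q$ with $|j_0|=\Lambda N^2\|p\|$ and $j_0q_y<0$. Then $|\varepsilon|w_x$, $|j_0q_x|$ and $|i_0p_x|$ are all $\lesssim\Lambda Q$, and in particular $|\varepsilon|\ll1$. The part between the blocks is raised by $\approx\Lambda N^2\|p\||q_y|$. This exceeds its possible deficit, which is $|\varepsilon|w_y+\tilde O(ND)$.

In all cases the new exponents are $(1+o(1))\theta_1k$ and $(1+o(1))\theta_2m$. The first and last copies of each new block stay in $\mathbb N^2$ by Lemmas 6 and 7, so the copies between them do too. ∎

**Theorem 9.** *If a tame run has a heavy block, then some run with the same ends is lighter by $\gg N^3$.*

*Proof.* A block of effect zero can be deleted. Otherwise, by symmetry, its cycle $p$ has $p_x\ge|p_y|$. Let $p^k$ be the second half of the block, $\beta$ the time when it ends, and $X=kp_x$. Then $k\gg N^3$ and $x_\beta\ge2X$. It suffices to delete $\gtrsim k$ copies of $p$ while adding weight $\lesssim\Lambda N^3$.

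Call a time *low* if its height is at most the margin $M$. Let $e\ge\beta$ be the first time that is low or has $x_e\le x_\beta/2$. The segment $\rho[\beta,e]$ is flat.

If $x_e>x_\beta/2$, let $\tau$ be the first later time with $x_\tau\le x_e/2$. Cut $\rho[e,\tau]$ at its low times into flat *hops*. The *drop* of a hop that starts at abscissa $\xi$ is $\xi$ minus its least abscissa. We distinguish:

- **(A)** $x_e\le x_\beta/2$;
- **(B)** some hop has drop $\gtrsim X\xi/x_e$;
- **(C)** the largest value of $(\text{drop})\cdot x_e/\xi$ over all hops is $\ll X$.

On all these segments $x\ge X/2-W$. In (C), a hop that goes below $x_e$ starts below $2x_e$ and has drop $o(X)$. Hence every abscissa between $0.55x_e$ and $x_e$ is attained up to $o(X)$ at a low time, and these times can be chosen in order of decreasing abscissa.

We shall use the following *cancellation*. Suppose that a block in these segments is opposite in direction to $p$ and lowers $x$ by $\gtrsim X$. Suppose also that $p_y\le0$, or that $y\gtrsim kp_y$ between the two blocks. Then we finish by deleting from both blocks portions of opposite effects, whose $x$-effect is $X$ divided by a large enough power of $\log N$.

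In (A), consider $\rho[\beta,e]$. In (B), consider the hop, truncated once it has fallen by $\xi/2$. This flat segment contains a block $q^m$ that accounts for a fraction $\gtrsim1$ of its fall. By looking at the running minimum of $x$, we may choose the block to start at a time $s$ when $x$ is within $O(N)$ of that minimum.

If $q$ is not parallel to $p$, Lemma 8 finishes the proof. We take $\theta_1=1/10$, with $\theta_2=\theta_1$ in (A) and $\theta_2=\theta_1x_e/\xi$ in (B). So assume that $q$ is opposite to $p$ and that cancellation does not apply to it. Three cases remain.

**Case $p_y>0$.** At some time in $[\beta,e]$, which in (A) and (B) is at most $s$, we have $y\ll kp_y$. Let $e_0$ be the first time after $\beta$ with $y\le kp_y$. Since $y_\beta\ge2kp_y$, some block $r^l$ of $\rho[\beta,e_0]$ lowers $y$ by $\gtrsim kp_y$.

If $l|r_x|\gtrsim X$, then Lemma 8 or cancellation applies to this block. Otherwise $|r_x/r_y|\ll p_x/p_y$, and the lattice $L$ generated by $p,r$ has index $D\approx p_x|r_y|$. Note that $N^2D\ll X$.

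Let $\Delta$ be $X$ divided by a large enough power of $\log N$. We claim that the suffix from $e_0$ has a shortcut that is a run to $0$ from $z_{e_0}+(-\Delta+o(X),\eta)$, where $0\le\eta\lesssim ND$.

In (C), take a low time $t$ with $x_t=x_e-\Delta+o(X)$. Apply Lemma 5(b) for $y$, backwards, to $\rho[e,t]$, and translate $\rho[e_0,e]$.

In (A) and (B), we have $y_s\gtrsim kp_y$. Let $s_0\ge e_0$ be the last time before $s$ with $y\le y_s/2$. Then $\rho[s_0,s]$ is flat, and
$$Z=x_{s_0}-x_s+\frac{y_sp_x}{2p_y}\gtrsim X .$$
Scale $\rho[s_0,s]$ by $1-\Delta/Z$ using Lemma 6(a). Then delete copies of $q$, in multiples of $D$, until the total deleted $y$-effect is between $0$ and $\tilde O(ND)$. These copies have $x$-effect $O(\Delta)$, so they are available. The total deleted $x$-effect is $-\Delta+o(X)$. Translating $\rho[e_0,s_0]$ proves the claim.

Now write the vector from the new starting point to $z_{e_0}$ as $ip+jr$. By Cramer's rule,
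$$i=(1+o(1))\frac{\Delta}{p_x},\qquad j=(1+o(1))\frac{\Delta p_y}{p_x|r_y|},$$
because $\eta$ contributes only $\tilde O(N^2)$ to each. So $0\le i\le k/2$ and $0\le j\le l$. Delete $i$ copies of $p$ and $j$ copies of $r$. The heights up to time $e_0$ were at least $kp_y-W$, so we obtain a run.

In the other two cases we are in (C). Choose low times $t_1<t_2$ with abscissae $x_e-X/20+o(X)$ and $x_e-X/10+o(X)$. Call $\rho[e,t_1]$ *level* if it has no $y$-positive loop, and $\rho[t_1,t_2]$ *level* if it has no $y$-negative loop. A level segment has heights $\lesssim N$, so by Lemma 3 it has $\lesssim N^2$ horizontal pieces.

**Case $p_y=0$.** Suppose that one of the two segments is level. By Lemma 2 and (F1), it has disjoint horizontal $x$-negative loops whose total is a multiple of $p$ and lies between $-X/100$ and $-X/200$. Delete them together with the matching copies of $p$.

Otherwise, take a $y$-positive loop in the first segment and a $y$-negative loop in the second. Let $q$ be a $y$-negative cycle of the latter, and let $L$ be generated by $p,q$. Then $D=p_x|q_y|$ and $N^2D\ll X$. Insert many further copies of both loops, in multiples of $D$. Cut the resulting path from $e$ to $t_2$ at a state of $q$ in the first copy of the negative loop.

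Put $R=M+ND$. Lemma 5(b), applied backwards, turns the second half into a path that ends at $z_{t_2}$ and starts at a height in $[R,R+3ND]$. Applied forwards, it turns the first half into a path from height $y_e$ to a height in $[R+3ND,R+6ND]$. Both move by $\tilde O(N^2D)$, and together they add weight $O(R)$.

By congruence, we obtain a run by inserting $O(R)$ copies of $q$ between the halves and replacing $k$ by $0.9k+o(k)$.

**Case $p_y<0$.** Put $\varphi(x,y)=y+x|p_y|/p_x$, so that $\varphi(p)=0$. We choose a cycle $q$ that is not parallel to $p$.

- If $\rho[t_1,t_2]$ is level, take a horizontal $x$-negative cycle $q$ from one of its pieces. Within a piece the state determines the height, so $q$ can be inserted there.
- Otherwise take a $y$-negative cycle $r$ from a $y$-negative loop of $\rho[t_1,t_2]$. If $r$ is not parallel to $p$, put $q=r$.
- If $r$ is parallel to $p$, take a cycle $q$ of $\rho[e,t_1]$ with $\varphi(q)<0$. One exists because $\varphi$ falls by $\gg N$ there.

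Call the choice *exceptional* if $q_y>0$; in that event $q_y<N|p_y|/p_x$. Put $g=p$, except that for an exceptional choice $g$ is the generator of $\mathbb Zp+\mathbb Zr$ with $g_x>0$. Let $L$ be generated by $g,q$. Its index is $D=g_x|\varphi(q)|$, and $N^2D\ll X$.

Let $t\in[t_2,\tau]$ be low. Shorten $\rho[e,t]$ backwards by Lemma 5, stopping at states of $r$ and $q$. If $r$ is defined, first repeat its loop as in the previous case, so as to reach height $M+3ND$. At the cost of light extra weight, we obtain paths to $z_t$ from all points
$$b-jq-j'r,\qquad\text{where}\quad b=z_t+\bigl(\tilde O(N^2D),\tilde O(ND)\bigr)\equiv z_e \pmod L.$$
Here $j\ge0$ is arbitrary. We take $j'=0$, except that an exceptional choice allows any $j'$ with $j'|r_y|\ge jq_y$. These paths keep non-negative heights and start at height at least $y_e$.

*Suppose first that $k|p_y|\lesssim N^2p_x|q_y|$.* Then $|q_y|\gg N|p_y|/p_x$, so $q_y<0$ and $\varphi(q)=(1+o(1))q_y$. Take $t=t_2$ and solve $(i-k)p+jq=b-z_e$. Applying $\varphi$ gives
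$$j=(1+o(1))\frac{k|p_y|}{10|q_y|}\lesssim N^3 .$$
So $j|q_x|\ll X$ and $i=0.9k+o(k)$. Replacing $p^k$ by $p^i$ moves $\rho[\beta,e]$ upwards, and about $X/10$ to the left. This gives the required run.

*Suppose now that $k|p_y|\gg N^2p_x|q_y|$.* Take $t$ with $x_t=0.6x_e+o(X)$. Put $j_0=\Lambda N^2g_x$, and define $\theta$ by $\varphi(x_t-\theta x_e,0)=j_0\varphi(q)$. Then $x_t-\theta x_e=o(X)$, so $\theta=0.6+o(1)$.

Scale the prefix before $p^k$ by $\theta$ using Lemma 7. Scale $\rho[\beta,e]$ by $\theta$, backwards, using Lemma 6(b). It remains to solve
$$(i-\theta k)\,p+j'r+jq=(x_t-\theta x_e,0)+\tilde O(N^2D).$$
Congruence modulo $L$ determines an integer $j=j_0+\tilde O(N^2g_x)$, which is positive.

For an exceptional choice, take $j'=jq_y/|r_y|+O(N)$, large enough and such that $i$ is an integer. Then $j'r_x\lesssim\Lambda N^3g_x$, so $j'\lesssim\Lambda N^3$. In either event, the inserted cycles move $x$ by $o(X)$ and weigh $\lesssim\Lambda N^3$, while $i=0.6k+o(k)$. ∎

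From now on, $\rho$ is the optimal run of Lemma 4. By Theorem 9 it has no heavy block. To pass from blocks to straight segments, we need a way to cancel movement back and forth.

**Lemma 10.** *Suppose that a segment of $\rho$ in one component has $J$ pieces whose loops are integer multiples of $g$, where $0<|g_y|\le N$. Let $S$ be a set of its times whose heights lie in an interval of length $d\ge JN$. Assume that $\mathbb N^2$ contains every integer point that is within $2JN$ of some $z_s$ with $s\in S$ and lies on a line parallel to $g$ through a point of the segment. Then $S$ has weight $O(d/|g_y|)$.*

*Proof.* In each piece, mark the times of $S$ that have the most frequent state. The number of marks is at least the weight of $S$.

Consider deleting the loops between consecutive marks of each piece, and making the remaining parts of the pieces simple. This leaves at most $2Jn$ steps. For a mark $s$, the total effect deleted between the first mark $s_0$ and $s$ is therefore a multiple of $g$ within $2JN$ of $z_s-z_{s_0}$. It takes $O(d/|g_y|)$ values.

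Suppose that two marks, neither the last of its piece, give the same value. Perform only the deletions between them. They are nonempty and have total effect zero. By the assumption the result is a run, which contradicts optimality. So there are $O(d/|g_y|)+J$ marks. ∎

**Theorem 11.** *Every straight segment of $\rho$ in one component is light.*

*Proof.* Suppose that a heavy segment has $J\lesssim N^2$ pieces for a direction $c$. The effect of each subsegment is within $\tilde O(N^3)$ of a multiple of $c$.

First let $c\ge0$. By symmetry, $c_x>0$, and either $c_y=0$ or $c_y\ge c_x$. Among disjoint $x$-small loops inside pieces, $3N$ negative ones cannot precede $3N$ positive ones. Otherwise (F2) would give a deletion that only raises points. So, reversing time if necessary, we may pass to a heavy subsegment with fewer than $3N$ disjoint negative ones.

The weight of a piece is at most one more than the length of its range of abscissae. By Lemma 2, every subsegment of weight $w$ now increases $x$ by at least $w-\tilde O(N^3)$. Hence, after a light prefix, $x\ge M$, and also $y\ge M$ if $c_y\ne0$.

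If $c_y\neq0$, the rest is flat and so has a heavy block. If $c_y=0$, the rest meets $O(\log N)$ horizontal blocks by Lemma 4, and its other blocks contain at most $J$ copies altogether. Again some block is heavy, a contradiction.

Now let $c_x<0<c_y$, with $c$ primitive. The times with $\min(x,y)<4N$ weigh $O(JN)$. For $d\ge4N$, cut the segment into parts with at most $d/2N$ pieces each. By Lemma 10, the times with $\min(x,y)\in[d,2d)$ weigh $O(d+JN)$.

Choose $d_0\gg N^3$ that is $\ll$ the weight of the segment. Then the part between the first and last points in $[d_0,\infty)^2$ is heavy. It cannot be flat, so it contains a time $t$ with, say, $x_t<M$.

On the maximal interval around $t$ with $x\le d_0/2$, we have $y\ge d_0-\tilde O(N^3)$. By Lemma 2, this interval has $3N$ parallel $x$-small negative loops before $t$, and $3N$ positive ones after $t$. Delete a zero-sum subfamily. This moves points to the right and lowers them by at most $9N^3$, so it contradicts optimality. ∎

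## 5 The Bends

We turn to components in which a run can cross between the axes many times. Put $M_1=N\log^4N$ and $H=N^2\log^5N$. A point is *inner* if both coordinates are at least $M_1$. The *core* consists of the other points of norm below $H$. It has $\tilde O(N^3)$ points, so the time spent there in any component is light.

**Lemma 12.** *Let $\pi$ be a heavy segment of $\rho$ in one component, starting at $z$. Let $a\ge\min(z,(M_1,M_1))$ be outside the core. Then deleting loops from a prefix of $\pi$ gives a light run from $a$ to an inner point $a'\ge a/2$ with $\|a'-a\|\lesssim N^2$. This run is empty or stays within $2M_1$ of an axis.*

*Proof.* We may assume $a_x<M_1$ and $a_y\ge H$. Started from $a$, the path $\pi$ keeps $x\ge0$. Some prefix reaches $x\ge M_1$, possibly after deleting $x$-negative loops. Otherwise $\pi$ would be straight by Lemma 3, contrary to Theorem 11. Apply Lemma 5(b) with $D=1$ and $R=M_1$. The displacement is $O(NM_1)\le H/2$. ∎

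The next lemma gives a sharper estimate when all loops lie on one side of a line.

**Lemma 13.** *Let $g=(-g_1,g_2)$ with $1\le g_1,g_2\le N$ and $s=g_2/g_1\ge1/4$, and put $\varphi=y+sx$. Suppose that a segment of $\rho$ in one component has $J$ pieces whose loops are integer multiples of $g$. Suppose that $\varphi\le0$ on all its loops and $\varphi\le Y$ at all its points, where $Y\ge N^2$. Then its times outside the core have weight $\lesssim(JN+Y)/g_2$.*

*Proof.* Let $K$ be a large constant. The times with $y<KN$ weigh $O(JN/g_2)$.

Next consider the times with $x,y\ge KN$ and $\min(y,sx)\in[d,2d)$, for a power of two $d$. Along the segment, $\varphi$ exceeds its running minimum by at most $(1+s)N$. Cut the segment into $O(1+(JN+Y)/d)$ parts, each with at most $d/20N$ pieces, and with that minimum falling by at most $d/10$.

On one part, $\varphi$ varies by at most $d/10+(1+s)N$. A point with such a value of $\varphi$, whose height is within $d/10$ of that at one of our times, has $y\ge0$ and $sx=\varphi-y\ge0$. Also, our times have heights in two intervals of length $O(d)$. By Lemma 10 they weigh $O(d/g_2)$ per part. Sum over the parts and the $O(\log N)$ values $d\le Y$.

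It remains to treat the times with $y\ge H$. A *window* is a maximal subsegment with $y\ge H/2$ that reaches height $H$. In a window, $3N$ parallel $y$-small positive loops cannot precede $3N$ negative ones. Otherwise (F2) would give a deletion that moves points to the right and lowers them by at most $9N^2$.

So a window splits into a first part with fewer than $3N$ disjoint positive such loops, and a second part with fewer than $3N$ negative ones. Suppose that it meets $J'$ pieces. By Lemma 2, the lengths of their height ranges sum to at most
$$(\text{net fall of the first part})+(\text{net rise of the second part})+O(J'N+N^2).$$
For the first and last windows, this is $O(Y+J'N)$. Every other window begins and ends within $W$ of height $H/2$, so the sum is $O(J'N+N^2)$. Since such a window reaches height $H$, it has $J'\ge N$, and the sum is $O(J'N)$.

A piece weighs at most one more than the length of its height range divided by $g_2$. Summing over the windows finishes the proof. ∎

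A closed path of nonzero effect is *up* if its effect is $\ge0$, *down* if it is $\le0$, *left* if $x<0<y$, and *right* if $y<0<x$. The *slope* of a left or right path is $|y/x|$.

Suppose that a component has both left and right cycles. Let $u$ be a steepest left cycle and $v$ a flattest right cycle, with slopes $s_u$ and $s_v$. A *sink* is either a down closed path, or a left and a steeper right closed path through a common state. The paths of a sink must have weight at most $3$.

The component is a *zigzag* if it has a sink and one of the following holds:

- **(Z1)** $s_u>s_v$;
- **(Z2)** $s_v/2\le s_u\le s_v$, there is no up cycle, and two non-parallel cycles, each left or right, have slopes in $[s_u/2,2s_v]$.

Our goal is to show that $\rho$ is light in every zigzag. So suppose that its part $\rho_C$ in a zigzag $C$ is heavy. Halves and quarters of $\rho_C$ are measured by weight.

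In (Z1), exchange the axes if necessary so that $s_u\ge1$, and put $\sigma=\max(1,s_v)$. In (Z2), arrange that $\sigma=(s_u+s_v)/2\ge1$. In both cases $s_u\ge\sigma/2$, $s_v\le2\sigma$ and $|u_x|,v_x=O(N/\sigma)$. Put $\psi=y+\sigma x$. In (Z2), $\psi\le0$ on all cycles.

We choose a lattice $L$ and a number $D$ as follows.

- In (Z1), $L$ is generated by all cycles of $C$, and $D$ is its index. Call every closed path in $C$ *cheap*.
- In (Z2), $D$ is the least positive integer such that the cycles with $|\psi|\le\sigma D$ generate a lattice $L$ of index at most $D$. Call a closed path *cheap* if $|\psi|\le\sigma D/2$.

Let $L'$ be generated by the cheap cycles. It contains all cheap closed paths, and any two non-parallel vectors of $L'$ have determinant at least $D$ in absolute value. Moreover,
$$D=O\bigl(N(|c_x|+|c_y|/\sigma)\bigr)\quad\text{for } c=u,\ c=v\text{ and all nonzero }c\in L'. \tag{2}$$
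Indeed, there are two non-parallel cycles with $x$-effects $O(N/\sigma)$. If both are cheap, take the determinant of $c$ with one of them. If one of them, or $u$, or $v$, is not cheap, then $D=O(N/\sigma)$.

In particular $D=O(Nv_x)$ and $\sigma D=O(Nu_y)$. Put $E=N^2D$. We first show that from a high enough point, the rest of the component can be crossed at little cost.

**Lemma 14.** *Let $t$ be in the first half of $\rho_C$. No run from the source has all of the following properties:*

- *it ends in $C$ at a point $a\ge(4N,4N)$ with $\psi(a)\approx\Lambda\sigma E$;*
- *it visits a configuration that is congruent modulo $L$ to a configuration of $\rho_C$;*
- *its weight exceeds that of $\rho[0,t]$ by $\lesssim\Lambda N^3$.*

*Proof.* We extend such a run to one that is lighter than $\rho$.

*The two ends.* Repeat $v$ if $a_y>a_x$, and $u$ otherwise, until the diagonal is reached. This takes $\lesssim\Lambda E/v_x$ or $\lesssim\Lambda E/u_y$ copies, which is $\lesssim\Lambda N^3$. So we may assume that both coordinates of $a$ are $\approx\Lambda E$.

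Take the last point of $\rho_C$ outside the core. If its norm exceeds $2H$, scale it to norm $H$ by Lemma 7, backwards. Then apply Lemma 12 backwards. We get an inner point $b$ with $\|b\|\lesssim E$, from which the target is reachable with at most the weight of $\rho$ after $C$ plus $\tilde O(N^3)$. It suffices to join $a$ to $b$ with weight $\lesssim\Lambda N^3$.

*Fine adjustment.* Let $D_0\le D$ be the index of $L$. We claim that there is a vector $w$ of norm $\lesssim E$ with the following property. For each $z\in L$ of norm $O(ND_0)$, some light closed path, at a prescribed state of $C$, has effect $w+z$ and stays within $\tilde O(E)$ of its source.

In (Z1), the sink together with $u$ and $v$ positively spans the plane. So $O(\log N)$ cycles generate $L$ as a monoid. By (F4), $z$ is a sum of $O(N^2)$ of them.

In (Z2), take $O(\log N)$ cycles with $|\psi|\le\sigma D$ that generate $L$. By (F4), $z$ is an integer combination of them with coefficients $O(N^2)$. Add a fixed number $O(N^2)$ of copies of each, to make the coefficients non-negative. The forms $y+s_ux$ and $y+s_vx$ are non-positive on all cycles and have mean $\psi$, so both are $\tilde O(\sigma E)$ on the added copies. Add $\tilde O(N^3)$ copies of $u$ or $v$ to make the added $y$-effect $O(N)$. The added $x$-effect is then $\tilde O(E)$.

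In both cases, fix a closed path of weight $O(\log N)$ that meets the prescribed state and all the chosen cycles. Repeat it $N$ times, and distribute the copies of each cycle evenly among the repetitions. The result stays within $\tilde O(N^2)$ of a line segment. This proves the claim.

*Coarse descent.* The vector $b-a-w$ is negative and has norm $\lesssim\Lambda E$. If the sink is a pair, this vector is a non-negative combination of the pair, and we interleave the two paths along a line. Otherwise it is a non-negative combination of $u$ or $v$ with the sink, which we use in that order. Either way, we get a run to $b$ from within $O(N)$ of $a+w$.

If both closed paths used are cheap, Cramer's rule bounds their multiplicities by $\tilde O(N\Lambda E/D)=\tilde O(\Lambda N^3)$. A path that is not cheap is used $\lesssim\Lambda N^2$ times, as $\psi$ shows. A cheap partner $c$ of such a path is used $\lesssim\Lambda(E+N^3)/\|c\|$ times, which is $\lesssim\Lambda N^3$ by (2).

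*Joining up.* Reachability in the finite graph $C\times\mathbb Z^2/L$ is symmetric, since any path can be closed and then repeated $D_0$ times. So a path of weight at most $D_0$ leads from $a$ to the starting state of the descent, in the coset of its starting point minus $w$. The remaining discrepancy is $w+z$ for some $z\in L$ of norm $O(ND_0)$. The fine adjustment supplies it, and has room because $E\ll\Lambda E$. ∎

**Lemma 15.** *On the first half of $\rho_C$ we have $\psi\lesssim\sigma E$. In case (Z1), we also have $x\lesssim N^3$ there, $C$ has no up cycle, and $s_u<2s_v$.*

*Proof.* In each contrary case we construct a run excluded by Lemma 14.

If $\psi(z_t)\gg\sigma E$, scale $z_t$ by Lemma 7 so that $\psi\approx\Lambda\sigma E$, and apply Lemma 12.

Now assume (Z1). Lemma 12 gives access to an inner point. From there, an up cycle reaches $\psi\approx\Lambda\sigma E$ in $\lesssim\Lambda N^3$ repetitions, by (2).

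Otherwise put $\kappa=s_u/s_v$. From an inner point $a$, alternate blocks of $u$ and $v$ joined by simple paths, and let each block end at distance between $6N$ and $7N$ from an axis. The first block reaches height at least $\psi(a)/2$. Each further round turns height $y$ into height at least $\kappa(y-O(\sigma N))$.

We have $\kappa-1=|\det(u,v)|/|u_xv_y|=\Omega(\sigma/N^2)$. So a round gains at least $(\kappa-1)y/2$, provided that $\kappa\ge2$ or $\psi(a)\gg N^3$. Its weight per unit of gain is
$$O\!\left(\frac{|u_x|+v_x}{|\det(u,v)|}\right)=O\!\left(\frac N{\sigma D}\right).$$
Stop as soon as $\psi\ge\Lambda\sigma E$. The first block and the unfinished round use $\lesssim\Lambda E/v_x+\Lambda\sigma E/u_y$ copies. The total weight is thus $\lesssim\Lambda N^3$. Hence $\kappa<2$ and, by Lemma 12, $\psi\lesssim N^3$ on the first half. ∎

For the final step, think of left and right cycles as offers to exchange one counter for the other. Good offers would let us climb quickly. In their absence, almost all cycles used during a stretch of time are parallel.

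Give each cycle of $C$ an *anchor*: a state at which $x$ is least during one traversal. When the cycle is started from its anchor, its abscissa never falls below the smaller of its initial and final values.

Define a *price* $P$ along the second quarter of $\rho_C$. In (Z2) it is constantly $\sigma$. In (Z1) it starts at $s_u$, and at each time we process, one by one, all cycles anchored at the current state. A left cycle of slope above $P$ raises $P$ to its slope, and a right cycle of slope below $P$ lowers $P$ to its slope.

Always $P\in[\sigma/2,2\sigma]$. The *loss* of a vector $c$ at price $P$ is $-c_y-Pc_x$. As there are no up cycles, every cycle has non-negative loss just after it is processed.

**Lemma 16.** *The total variation of $\log P$ is $\lesssim1$.*

*Proof.* Only (Z1) needs attention. Suppose that the variation is $\gg1$.

We first gain a surplus of height. Write $D=d\gamma$, where the abscissae of $L$ form $d\mathbb Z$ and its vertical vectors form $\mathbb Z(0,\gamma)$. Let $X_0\lesssim\min(E,N^3)$ bound $x$ on the first quarter. There, every segment of weight $X_0/d+2$ has a vertical loop, whose $y$-effect is a nonzero multiple of $\gamma$.

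So a light prefix contains $\lceil100N/\gamma\rceil$ disjoint such loops. Repeat a positive one, or delete negative ones. At the cost of light extra weight, the second quarter is now executed higher by an amount between $100N$ and $\tilde O(\sigma E)$.

Follow the second quarter with a surplus $(\xi,\eta)\ge(0,N)$, whose *value* is $\Phi=\eta+P\xi$. At each local minimum of $P$, insert the right cycle that set the price as often as this constraint allows. At each local maximum, do the same with the left cycle. By the choice of anchors, these insertions stay in $\mathbb N^2$. They do not change $\Phi$.

While $P$ rises, $\eta<2N$, so $\Phi$ grows at rate at least $\Phi-2N$ with respect to $\ln P$. While $P$ falls, $P\xi\le N$, so $\Phi$ shrinks at rate at most $N$. At every moment, the total fall of $\ln P$ exceeds its total rise by at most $1$. Therefore
$$\Phi\ \ge\ 99N+\int_{\text{rises so far}}(\Phi-3N)\,d\ln P .$$
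Thus $\Phi$ grows exponentially in the total rise, and it reaches $\Lambda\sigma E$. Stop at the next exchange and convert only half of the value. This gives a point with both coordinates at least $4N$ and with $\psi\approx\Lambda\sigma E$.

Consider a rise from the slope of a right cycle $c$ to that of a left cycle $c'$. Since $|\det(c,c')|\ge D$, it increases $\ln P$ by $\Omega(\sigma D/|c_yc'_y|)$. Its two exchanges use $O(\Phi N/|c_yc'_y|)$ copies. Comparing with the integral, all insertions together weigh $\lesssim\Lambda\sigma E\cdot N/(\sigma D)=\Lambda N^3$. This contradicts Lemma 14. ∎

**Theorem 17.** *The part of $\rho$ in a zigzag is light.*

*Proof.* We show that the second quarter is light, which is a contradiction. Let $Y\approx\sigma E$ bound $\psi$ there.

*Total loss.* Take any family of disjoint loops of the quarter. Decompose each of them, and also the path left by deleting them, by erasing cycles as they close. Date each cycle by the step that leaves its anchor, and evaluate its loss when it is processed at that time.

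At any time, at most $2n$ of these cycles have been begun but not finished. So the partial sums of their effects, in order of dates, follow the displacement of the run within $O(N^2)$. In particular, their partial sums in $x$ are $\lesssim Y/\sigma$, and their total in $y$ is $\lesssim Y$. Summation by parts and Lemma 16 show that the total loss is $\lesssim Y$. All the losses are non-negative.

*Epochs.* Put $\mu=\sigma D/(KN)$ for a large constant $K$. Scan the quarter as follows. Within weight $1$ we find a factor $c$ that is a cycle, and $c\ne0$ by optimality. If its loss is at least $\mu$, record it and continue after it.

Otherwise, let $g$ generate the group spanned by the cycles of $C$ parallel to $c$. Open an *epoch* after $c$. It lasts as long as $P$ stays within $\delta=\mu/|g_x|$ of the price at which $c$ was evaluated. Then resume the scan.

To justify this definition, note that all cycles parallel to $c$ are cheap, so $g\in L'$. By (2), $\mu\le(\sigma|g_x|+|g_y|)\cdot O(1/K)$. Since the loss of $g$ is below $\mu$ in absolute value, $g$ is left or right, with slope in $[\sigma/4,4\sigma]$. It also follows that $D=O(N|g_x|)$.

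During the epoch, the loss of $g$ is at most $2\mu$ in absolute value. Let $c'$ be a cycle not parallel to $g$, processed during the epoch with loss $\ell\ge0$. Then $|c'_x|\le2(N+\ell)/\sigma$, so
$$|\det(g,c')+g_x\ell|\le2\mu|c'_x|\le D/4+|g_x|\ell/4 .$$
Either $|\det(g,c')|\ge D$, or $c'$ is not cheap and $\ell>\sigma D/2$. In both cases $\ell\ge D/(2|g_x|)$, and $\det(g,c')$ has the sign of $-g_x$.

Hence all loops of the epoch lie on or below the line spanned by $g$, and the parallel ones are integer multiples of $g$. Split the epoch greedily into $J$ pieces, and record its $J-1$ disjoint non-parallel loops. By Lemma 13, its weight outside the core is
$$\lesssim\frac{(J-1)N}{|g_y|}+\frac Y{|g_y|}.$$

*Summation.* Apply the bound on total loss to all recorded loops. The cycles recorded outside epochs number $\lesssim Y/\mu\approx N^3$. Each loop recorded in an epoch loses at least $D/(2|g_x|)$, so the first terms above sum to $\lesssim YN/(\sigma D)\approx N^3$.

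Each second term is $\lesssim N^3$ by (2), and it also covers the weight spent in opening the epoch. Moreover $Y/|g_y|=O(Y\delta/(\sigma\mu))$. By Lemma 16, the values $\delta$ of all epochs but the last sum to $\lesssim\sigma$. So the second terms sum to $\lesssim N^3$ as well. ∎

## 6 Photo Finish

In the remaining components, we can rearrange the run so that it has a heavy block.

**Theorem 18.** *The part of $\rho$ in every component is light.*

*Proof.* Suppose that $\rho_C$ is heavy. By Theorem 17, neither $C$ nor its reverse is a zigzag. We claim that, up to symmetry, one of the following holds:

1. $C$ has no left cycle, or no right cycle, or $s_u\le s_v/2$.
2. $s_u=s_v=\sigma\ge1$. Every left or right cycle either has slope $\sigma$, in which case we call it *neutral*, or has slope outside $[\sigma/2,2\sigma]$. Moreover, $C$ has no up cycle, or has both up and down cycles.

This is clear unless $C$ has a left cycle $c$ and a right cycle $c'$ that are not parallel. In that case, take a closed path $o$ of weight at most $2$ that meets both. If $o$ is right or has effect zero, then $o$ or $o+c'$ is right and not parallel to $c$, and it shares a state with $c$. The case of a left $o$ is symmetric, and otherwise $o$ is up or down.

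So $C$ or its reverse has a sink; say $C$ does. As (Z1) fails, $s_u\le s_v$, and $c'$ is steeper than $c$. An up cycle would now make the reverse of $C$ a zigzag of type (Z1). As (Z2) fails too, the claim follows.

*Collecting the cycles.* Apply Lemma 12 from the first point of $\rho_C$ outside the core, within the first quarter. Apply it backwards from the last such point, within the last quarter. We get light runs that end and start at inner points $a$ and $b$. The unused steps between the two chosen points form a simple path and a multiset of cycles, with total effect $b-a$.

By Theorem 11, the second quarter has $\gg N^2$ disjoint loops of nonzero effect. Applying (F3) to their nonzero cycles gives a cycle $p$ of multiplicity $\gg N^2$. Likewise, the third quarter gives a cycle $q$, not parallel to $p$, of multiplicity $\gg N^2$. Apply (F3) to the remaining cycles as well. Only $O(\log N)$ distinct cycles are left.

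*Making room in case 2.* Put $\psi=y+\sigma x$. We ensure that $a$ plus the sum of all up cycles has $\psi\ge H$.

Suppose that there is no up cycle and that $\psi(a)<H$. Then $\psi\le0$ on all cycles, and $\psi\lesssim N^2$ on $\rho_C$ after a light prefix. Let $(-g_1,g_2)$ be the primitive neutral vector. Each non-parallel loop lowers $\psi$ by at least $1/g_1$, so there are $\lesssim N^2g_1$ pieces. By Lemma 13, $\rho_C$ is light, a contradiction.

If there are an up cycle $c$ and a down cycle $c'$, Cramer's rule gives a zero sum of copies of $c$, $c'$ and a neutral cycle. Its coefficients are $O(N^2)$, and those of $c,c'$ are positive. Add the least multiple of this sum in which $c$ contributes at least $H$ to $\psi$. Since $|\psi(c)|,|\psi(c')|\ge1$, it has $\tilde O(N^2)$ copies of $c$ and $c'$, and hence $\tilde O(N^3)$ neutral copies.

*Adding connections.* Let $o$ be a closed path of weight $O(\log N)$, from the state of $a$, that meets all our cycles. Let $r=O(\log^2N)$ be large enough. The vector $r|\det(p,q)|\,o$ is an integer combination of $p$ and $q$ with coefficients $\tilde O(N^2)$. So we may add that many copies of $o$ and compensate in the multiplicities of $p$ and $q$.

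Keep $r$ copies of $o$ as connections. Decompose the others into cycles and apply (F3) to them. In case 2, also cancel neutral cycles by (F2), until one orientation has fewer than $N$ copies.

*Ordering the cycles.* We first allow fractional multiplicities. Put all up cycles first and all down cycles last. Cycles of effect zero can go anywhere.

In case 2, follow the up cycles by an excursion along the neutral direction and back, which exhausts one orientation of neutral cycles. It changes the height by at most $N^2$. Since $\psi\ge H$, there is room for it on at least one side.

Let $U$ and $V$ be the totals of the remaining left and right cycles. If one of them is zero, the other can be traversed monotonically. Otherwise $V$ is at least twice as steep as $U$. Working backwards, alternate maximal multiples of $U$ and $V$ inside $[M_1/2,\infty)^2$. Each round at least doubles the amounts used. So one total is exhausted after $O(\log N)$ rounds, and the other is then finished monotonically.

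Each multiple of $U$ or $V$ is a sequence of $O(\log N)$ fractional blocks. Round the cumulative multiplicity of each cycle to an integer, and connect the blocks by the copies of $o$ and the simple path. This displaces points by $O(N\log^3N)$, which is less than $M_1/2$. We obtain a flat run from $a$ to $b$.

The resulting run from $0$ to $0$ is tame, and it weighs at most $\tilde O(N^3)$ more than $\rho$. It weighs at least as much as $\rho$, so its new flat part has a heavy block. Theorem 9 now gives a run lighter than $\rho$, a contradiction. ∎

Theorem 18 contradicts the choice of instances in Section 2, and so proves the upper bound of Theorem 1. For the lower bound, we force a zigzag that at first barely pays for its own turns.

**Theorem 19.** *For all large $n$ and all $W\ge1$, we have $\mathrm{len}(n,W)=\Omega(n^4W^3\log(nW))$.*

*Proof.* Put $K=\lfloor n/11\rfloor$, $m=\lfloor KW/2\rfloor$ and $h=m(m+2)$. Consider the following system, with source $S(0,0)$ and target $G(0,0)$.

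| State | Self-loop | Other outgoing transitions |
|---|---|---|
| $S$ | | $(m+3,0)$ to $I$ |
| $I$ | $(-1,m+2)$ | $(0,0)$ to $A$ |
| $A$ | $u=(-m,m+1)$ | $(0,-1)$ to $B$; $(2m,0)$ to $F$ |
| $B$ | $v=(m+1,-m-2)$ | $(0,0)$ to $A$ |
| $F$ | $(-1,-m-2)$ | $(0,0)$ to $G$ |
| $G$ | $(0,-1)$ | |

Let $\varphi=(m+1)x+my$, so that $\varphi(u)=0$ and $\varphi(v)=1$. On first entering $A$ we have $\varphi\le(m+3)h$, and equality is attainable with $x=0$. Leaving $A$ for $F$ leads to the target exactly when $y\ge(x+2m)(m+2)$, which requires $\varphi\ge2mh$.

A round through $B$ pays $m$ units of $\varphi$, and earns one for each use of $v$. If it starts with $x<m$, it can use $v$ at least $\varphi/h-2$ times, and $u$ then restores $x<m$. So from $\varphi=(m+3)h$ we can increase $\varphi$ without bound, and the target is reachable.

On the other hand, a round uses $v$ at most $\varphi/h$ times. It therefore turns the excess $e=\varphi-mh$ into at most $(1+1/h)e$. The excess must grow from at most $3h$ to at least $mh$, which takes at least $h\ln(m/3)$ rounds. Since $\varphi$ does not decrease overall, $v$ is used at least $mh\ln(m/3)$ times.

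Finally, subdivide each of the eleven transitions into $K$ steps of norm at most $W$, monotonically in both coordinates. This preserves the runs and uses at most $n$ states. Every run to the target then has length at least $Kmh\ln(m/3)=\Omega(n^4W^3\log(nW))$. ∎

## 7 Conclusion

Up to logarithmic factors, the worst-case length of shortest runs with unit vectors is thus quadratic in dimension 1 and quartic in dimension 2.

The power of the logarithm remains open. Our upper bound spends logarithms freely, and we have not computed the exponent that it yields. Is the construction of Theorem 19 the worst possible, so that $\mathrm{len}(n,W)=\Theta(n^4W^3\log(nW))$?
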